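\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{color}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\rd}[1]{\lfloor #1\rfloor}
\newcommand{\OPT}{R^{OPT}}
\definecolor{MyGray}{rgb}{0.88,0.88,0.88}

\begin{document}
\title{On Near-Optimal Multi-Dimensional Mechanism Design\\ via a Single VCG Auction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Daskalakis and Weinberg that optimal revenue from independent bidders with demand constraints admits an additive polynomial-time approximation scheme, by an exactly Bayesian incentive compatible mechanism, in two settings: constantly many items, and constantly many bidders with item-symmetric values.

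Earlier proofs compute an approximately truthful mechanism for a rounded prior and then repair its incentives. Our proof has neither stage. We hide the bids among samples from the prior, along a secret random line over a finite field, and run {\em one VCG auction} whose objective is a linear program. Truthfulness is that of VCG. The revenue guarantee follows by bounding the value of the program once from above and once from below.

The same argument covers both settings and needs only sample access to the prior. For constantly many items it allows non-identical bidders and runs in time polynomial in $1/\epsilon$.
\end{abstract}

\section{Introduction}\label{sec:intro}

How much machinery does it take to sell several items for nearly optimal revenue? For one item, Myerson's auction~\cite{Myerson} is a short and complete answer. For several items no comparable formula is known in general, and the seller has to compute. Daskalakis and Weinberg~\cite{DW} showed that she can do so efficiently in the two problems below. In both, the bidders are independent and additive up to their demand. The goal is a Bayesian incentive compatible (BIC), individually rational mechanism whose revenue competes with that of every such mechanism, randomized ones included.

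\medskip\noindent\fbox{\begin{minipage}{0.975\textwidth}
{\bf The BIC $k$-items problem.} There are $k$ items and $m$ bidders with a common demand $C$. All bidders draw their value vectors from one distribution $\mathcal F$, which may correlate the items arbitrarily.
\end{minipage}}

\medskip\noindent\fbox{\begin{minipage}{0.975\textwidth}
{\bf The BIC $k$-bidders problem.} There are $n$ items and $k$ bidders. Bidder $i$ has demand $C_i$ and draws her value vector from a distribution $\mathcal F_i$ that is invariant under permutations of the items.
\end{minipage}}

\medskip
The proof in~\cite{DW} has two stages. The first rounds the prior and computes an optimal $\epsilon$-BIC mechanism for it, using a symmetrization theorem and a monotonicity theorem to shrink an exponential linear program. The second makes this mechanism exactly BIC, by adapting the replica-surrogate matching of Hartline, Kleinberg and Malekian~\cite{HKM} (see also Bei and Huang~\cite{BH}) to revenue. Approximation lemmas for the rounding connect the two stages.

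Both stages have since been generalized. For the first, Alaei et al.~\cite{AFHHM} and Cai, Daskalakis and Weinberg~\cite{CDWa,CDWb} optimize over interim allocation rules, using algorithms that test and implement such rules. For the second, Rubinstein and Weinberg~\cite{RW} treat general valuations, and Conitzer et al.~\cite{CFPS} also preserve welfare on finite type spaces. Cai et al.~\cite{COVZ} dispense with exact interim probabilities by means of the Bernoulli factories of Dughmi et al.~\cite{DHKN}. Recent work obtains sharper results for uniform values~\cite{Yin} and for one buyer with independent items~\cite{LSX}, but does not cover the two problems above. Every route to their solution that we know of keeps the two stages. We prove the main theorem of~\cite{DW} without either of them.

\begin{theorem}[Additive approximation {\cite[Theorem 1]{DW}}]\label{thm:main}
Fix $k$, and let all values lie in $[0,1]$. The BIC $k$-items problem has a PTAS with additive error $\epsilon$. The BIC $k$-bidders problem has a PTAS with additive error $\epsilon\cdot\max_i C_i$.
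\end{theorem}

\begin{remark}
Our proof gives the theorem in the following form.
\begin{itemize}
\item The mechanism is exactly BIC. With probability $1$ it respects supply and demand, and charges a truthful bidder at most her value for what she receives.
\item The distributions may have any support. We only sample from them and, as in~\cite{DW}, the mechanism draws fresh samples when it is run.
\item For $k$ items, the running time is polynomial in $m$ and $1/\epsilon$, and the bidders may have different distributions and demands. For $k$ bidders, it is $(n+1)^{O(k^2/\epsilon^2)}$.
\item We take three standard tools as given: polynomial-time linear programming, duality for the assignment problem, and rounding of fractional bipartite assignments.
\item We do not reprove the companion results of~\cite{DW} on other problems, namely budgets under approximate truthfulness, exact optima for marginals of constant support, and unbounded values.
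\end{itemize}
\end{remark}

Several of our ingredients are borrowed. Running VCG on a bidder together with her replicas, and the count of mismatched samples in Lemma~\ref{lem:upper}, come from~\cite{HKM}. Discounting prices by $1-\eta$ to protect revenue is attributed to Nisan in~\cite{CHK}, and was brought to many bidders in~\cite{DW}. Averaging over relabelings of the items, and charging a fraction of the reported value, are also from~\cite{DW}. A short list of sampled profiles stands in for the prior in~\cite{CDWb}, where the outcome is an $\epsilon$-BIC mechanism. Our lines are the usual pairwise independent sample space~\cite{Joffe}, and our constraints~\eqref{eq:rent} are those of the dual assignment problem, familiar in screening from Rochet~\cite{Rochet}. To our knowledge, two things are new: planting the bids on a secret line, which makes sampled interim allocations exact, and the objective~\eqref{eq:obj}, which lets VCG itself find a near-optimal mechanism.

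Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:overview} explains the two ideas and states the general theorem that we prove. Section~\ref{sec:mech} defines the mechanism and shows that it is truthful. Section~\ref{sec:rev} bounds its revenue, and Appendix~\ref{app:time} its running time.

\section{Preliminaries and notation}\label{sec:prelim}

There are $m$ bidders and $n$ items. The type of bidder $i$ is a vector $t\in[0,1]^n$, drawn from $\D_i$ independently of the other types. Her value for a bundle is the sum of its $C_i$ largest item values, where $C_i$ is a positive integer. She is risk-neutral and quasi-linear.

A {\em feasible} mechanism awards each item at most once and gives bidder $i$ at most $C_i$ items.\footnote{The benchmark loses nothing by this restriction. Trimming a bundle to the $C_i$ items with the highest reported values does not affect a truthful bidder and cannot help a liar.} Its allocation probabilities therefore lie in
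\[
\X=\Big\{x\in\mathbb R_{\ge0}^{m\times n}\;:\;\sum_i x_{ij}\le1\ \ \forall j,\quad \sum_j x_{ij}\le C_i\ \ \forall i\Big\}.
\]
We write $x_i$ for row $i$ of $x$. The entries of any $x\in\X$ sum to at most $T:=\min\{n,\sum_iC_i\}$. We use the following form of the Birkhoff--von Neumann theorem.

\begin{fact}[see~\cite{GKPS}]\label{fact:round}
Given $x\in\X$, one can sample in polynomial time a $0/1$ matrix in $\X$ with expectation $x$.
\end{fact}

For a feasible mechanism, let $\bar\pi_i(t)\in[0,1]^n$ and $q_i(t)$ be the expected allocation and payment of bidder $i$ when she bids $t$ and the others are truthful. Let $U_i(t)=t\cdot\bar\pi_i(t)-q_i(t)$.

\begin{definition}
The mechanism is {\em BIC} if $U_i(t)\ge t\cdot\bar\pi_i(t')-q_i(t')$ for all $i,t,t'$. It is {\em interim individually rational (IR)} if $U_i(t)\geq 0$ for all $i,t$. It is {\em ex-post IR} if a truthful bidder never pays more than her value for the bundle she receives.
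\end{definition}

We write $R^M$ for the expected revenue of $M$, and $\OPT$ for its supremum over feasible, BIC, interim IR mechanisms.\footnote{For the benchmark we only use these conditions on the support of $\D_i$. Our own mechanism meets them on all of $[0,1]^n$.} Revenue is at most welfare, so $\OPT\le T$.

Throughout, $G$ is either the trivial group or the group $S_n$ of all permutations of the items, and every $\D_i$ is $G$-invariant. We fix $\eta\in\{\frac12,\frac13,\dots\}$ and put $\delta=\eta^2$. Let $\rd t$ be $t$ with each coordinate rounded down to a multiple of $\delta$. Types $t,t'$ are in the same {\em class} if $\rd t=\sigma\rd{t'}$ for some $\sigma\in G$. The number of classes is at most
\[
L:=\begin{cases}(1/\delta+1)^n&\text{if $G$ is trivial,}\\ (n+1)^{1/\delta+1}&\text{if $G=S_n$,}\end{cases}
\]
since in the second case a class is determined by how many coordinates take each rounded value.

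\section{Overview of our Approach}\label{sec:overview}

{\bf The Obstacle.} Incentives depend on interim allocations, which are expectations over exponentially many profiles. Sampling estimates them well, but any error spoils exact truthfulness. Incentive constraints written for rounded or sampled types have the same defect, since the real bidder is not one of those types. We deal with the two difficulties in turn.

\smallskip\noindent{\bf Idea 1:} {\em Hiding the Auction on a Line.} We give each bidder $r$ seats and choose a separate allocation for each of $r^2$ lines, a line being a choice of one seat per bidder. The real bids sit on one random line, and samples from the prior fill all other seats. The array of types then carries no information about which line is real. So a bidder's expected allocation is {\em exactly} the average over the $r$ lines through her seat. These lines are otherwise disjoint, so the same average is also a good estimate of an expectation over the prior.

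\smallskip\noindent{\bf Idea 2:} {\em An Objective with Profitable VCG Prices.} VCG remains truthful if we subtract from welfare any cost that does not depend on the bids. To define our cost, we attach a price $p_s$ to the lottery of each seat $s$. We then draw a second sample of types, the {\em phantoms}, and let $u$ record the utility that each could get by shopping among these priced lotteries. The objective is
\[
\text{welfare of the seats}\;-\;(1-\eta)\cdot\text{prices}\;-\;\text{utility of the phantoms}.
\]
Seats and phantoms come from the same population. So, up to a small error, welfare is at most prices plus phantom utility, and the objective is at most $\eta$ times the prices. Any BIC mechanism makes this nearly tight, with its own payments as prices. The maximizer must therefore set prices of nearly optimal total, and VCG collects at least a $1-\eta$ fraction of each. The bids appear in no constraint.

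Together the two ideas give the following theorem, of which Theorem~\ref{thm:main} is a special case.

\begin{theorem}\label{thm:general}
In the setting of Section~\ref{sec:prelim} there is a feasible, BIC, ex-post IR mechanism $M$ with $R^M\ge\OPT-3\eta T$. It accesses the $\D_i$ only by sampling, and runs in time polynomial in $m$, $n$ and $L$.
\end{theorem}

\section{The Mechanism}\label{sec:mech}

\subsection{Seats, Lines, and a Linear Program}

Let $r$ be the least prime with $r\ge 4m^2n^2L/\eta^4$. A {\em seat} is a pair $s=(i,a)\in[m]\times\Z_r$. A {\em line} is a pair $\ell=(\alpha,\beta)\in\Z_r^2$; it contains the seats $(i,\ell(i))$ for $i\in[m]$, where $\ell(i)=\alpha+\beta i$. Since $\Z_r$ is a field and $m\le r$, we have:

\begin{observation}\label{obs:lines}
Each seat lies on exactly $r$ lines, and two distinct lines share at most one seat.
\end{observation}

Given a type $v_s$ for each seat $s$, and a type $w_{ib}$ for each $i\in[m]$ and $b\in\Z_r$, consider the linear program of Figure~\ref{fig:LP}. The zero solution is feasible. The objective is bounded above, because~\eqref{eq:rent} gives $u_{ia}+p_{ia}\ge0$ and hence $u_{ia}+(1-\eta)p_{ia}\ge0$.

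\begin{figure}[ht]
\colorbox{MyGray}{\begin{minipage}{0.975\textwidth}
{\bf Variables:}
\begin{itemize}
\item $x^\ell\in\X$ for each line $\ell$, the allocation to be used if $\ell$ is the real line.
\item $\pi_s\in\mathbb R^n$ and $p_s\in\mathbb R$ for each seat $s$, its lottery and its price.
\item $u_{ib}\ge0$ for each $i\in[m]$ and $b\in\Z_r$, the utility of a phantom.
\end{itemize}
{\bf Constraints:}
\begin{align}
\pi_{ia}&=\frac1r\sum_{\ell:\,\ell(i)=a}x_i^\ell&&\text{for all }i,a;\label{eq:avg}\\
u_{ib}+p_{ia}&\ge\sigma\rd{w_{ib}}\cdot\pi_{ia}&&\text{for all }i,a,b\text{ and }\sigma\in G.\label{eq:rent}
\end{align}
{\bf Maximizing:}
\begin{equation}\label{eq:obj}
\sum_s v_s\cdot\pi_s\;-\;(1-\eta)\sum_s p_s\;-\;\sum_{i,b}u_{ib}.
\end{equation}
\end{minipage}}
\caption{The linear program. The types $v_s$ occur only in the objective.}\label{fig:LP}
\end{figure}

Let $W$ be the optimal value, and let $(x,\pi,p,u)$ be the optimal solution returned by a fixed deterministic solver that sees only $v$ and $w$. Let $W_{-s}$ be the optimal value when $v_s$ is replaced by $0$. The {\em VCG price} of seat $s$ is
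\[
\tau_s:=W_{-s}-(W-v_s\cdot\pi_s).
\]
The mechanism $M$ is as follows.

\paragraph{Algorithm Phase 1: Seating}
\begin{enumerate}
\item Collect the bids and draw a uniformly random line $\ell^*$. Put the bid of bidder $i$ in seat $(i,\ell^*(i))$.
\item Fill every other seat $(i,a)$ with an independent sample from $\D_i$. Let $v_s$ be the type in seat $s$.
\item For all $i$ and $b$, draw an independent phantom $w_{ib}$ from $\D_i$.
\end{enumerate}

\paragraph{Algorithm Phase 2: VCG}
\begin{enumerate}
\item Solve the linear program, and allocate the items according to $x^{\ell^*}$ using Fact~\ref{fact:round}.
\item Charge the bidder in seat $s$ the fraction $\tau_s/(v_s\cdot\pi_s)$ of her reported value for the bundle she receives. If $v_s\cdot\pi_s=0$, charge her nothing.
\end{enumerate}

\subsection{Truthfulness}

\begin{lemma}\label{lem:prices}
For every seat $s$, we have $0\le\tau_s\le v_s\cdot\pi_s$ and $\tau_s\ge(1-\eta)p_s$.
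\end{lemma}

\begin{proof}
Replacing $v_s$ by $0$ leaves the feasible region unchanged and lowers the value of each solution by its own $v_s\cdot\pi_s\ge0$. Hence $W-v_s\cdot\pi_s\le W_{-s}\le W$, which is the first claim.

For the second, let $s=(i,a)$. In the optimal solution, set $p_s$, $\pi_s$, and the rows $x_i^\ell$ of all lines through $s$ to zero. No other seat is affected, and the constraints~\eqref{eq:rent} of seat $s$ become $u_{ib}\ge0$. So the new solution is feasible, and it shows that $W_{-s}\ge W-v_s\cdot\pi_s+(1-\eta)p_s$.
\end{proof}

\begin{lemma}\label{lem:BIC}
$M$ is feasible, ex-post IR and BIC. Its revenue is $R^M=\frac1r\,\E\big[\sum_s\tau_s\big]$.
\end{lemma}

\begin{proof}
Feasibility is Fact~\ref{fact:round}. The fraction charged lies in $[0,1]$ by Lemma~\ref{lem:prices}, so $M$ is ex-post IR.

Fix a bidder $i$ and her bid, and let the others be truthful. Let $s=(i,\ell^*(i))$ be her seat, and let $H$ consist of $s$, the phantoms, and the types in all seats other than $s$. Given $\ell^*$, each of these other seats $(i',a)$ holds an independent draw from $\D_{i'}$, whether it is a bid or a sample. So the law of $H$ given $\ell^*$ depends on $\ell^*$ only through $s$, and does not depend on her bid. Consequently, {\em given $H$, the line $\ell^*$ is uniform among the $r$ lines through $s$.}

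Her bid and $H$ determine the solution of the program. By~\eqref{eq:avg}, her expected allocation given $H$ is exactly $\pi_s$, and so her expected payment is exactly $\tau_s$. If her true type is $t$, her expected utility given $H$ is
\[
t\cdot\pi_s-\tau_s=\big(W-v_s\cdot\pi_s+t\cdot\pi_s\big)-W_{-s}.
\]
The term in parentheses is the objective~\eqref{eq:obj} with $t$ in seat $s$, evaluated at the solution that her bid induces. Neither the feasible region nor $W_{-s}$ depends on her bid, so bidding $t$ maximizes this utility. Averaging over $H$ shows that $M$ is BIC.

When everyone is truthful, $\ell^*$ is independent of $(v,w)$. The expected payment of bidder $i$ is then $\E[\tau_{i,\ell^*(i)}]=\frac1r\E[\sum_a\tau_{ia}]$.
\end{proof}

\section{Revenue}\label{sec:rev}

In this section all bidders are truthful. Thus all the $v_{ia}$ and $w_{ib}$ are independent, with law $\D_i$.

\subsection{Bounding the Program by the Revenue of $M$}

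\begin{lemma}\label{lem:upper}
$\displaystyle\frac{\E[W]}r\le\frac{\eta}{1-\eta}\,R^M+\delta T+mn\sqrt{L/r}$.
\end{lemma}

\begin{proof}
For each $i$, match the $r$ seats of bidder $i$ bijectively with her $r$ phantoms, so that as many pairs as possible lie in the same class. Call the other pairs {\em bad}. Suppose class $c$ has probability $\mu_c$ under $\D_i$ and contains $Y_c$ of her seats and $Z_c$ of her phantoms. Then $Y_c-Z_c$ has mean $0$ and variance at most $2r\mu_c$. By Cauchy--Schwarz, her expected number of bad pairs is
\[
\frac12\sum_c\E|Y_c-Z_c|\le\frac12\sum_c\sqrt{2r\mu_c}\le\sqrt{Lr}.
\]
Let seat $(i,a)$ be matched with phantom $w_{ib}$. If the pair is not bad, then $\rd{v_{ia}}=\sigma\rd{w_{ib}}$ for some $\sigma\in G$, and~\eqref{eq:rent} gives
\[
v_{ia}\cdot\pi_{ia}\le u_{ib}+p_{ia}+\delta\|\pi_{ia}\|_1 .
\]
If it is bad, then $v_{ia}\cdot\pi_{ia}\le n\le u_{ib}+p_{ia}+n$. Sum over all pairs, noting that $\sum_s\|\pi_s\|_1\le rT$ by~\eqref{eq:avg}. With $B$ the total number of bad pairs, we get
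\[
W\le\eta\sum_sp_s+\delta rT+nB\le\frac\eta{1-\eta}\sum_s\tau_s+\delta rT+nB,
\]
where the last step is Lemma~\ref{lem:prices}. Take expectations, and use $\E[B]\le m\sqrt{Lr}$ and Lemma~\ref{lem:BIC}.
\end{proof}

\subsection{Bounding the Program by the Optimal Revenue}

\begin{lemma}\label{lem:lower}
$\displaystyle\frac{\E[W]}r\ge\eta\,\OPT-\frac{mn}{\sqrt r}$.
\end{lemma}

\begin{proof}
Let $M^*$ be any feasible, BIC, interim IR mechanism, with allocation probabilities $\phi(t_1,\dots,t_m)\in\X$ and interim quantities $\bar\pi_i,q_i,U_i$. BIC gives $|U_i(t)-U_i(t')|\le n$, so these quantities are bounded.

We may assume that $U_i(\sigma t)=U_i(t)$ for all $\sigma\in G$. Indeed, consider applying $\sigma$ to all bids, running $M^*$, and applying $\sigma^{-1}$ to the allocation. As every $\D_i$ is $G$-invariant, this is a BIC, interim IR mechanism with the same revenue and with interim utility $U_i(\sigma t)$. Choosing $\sigma\in G$ uniformly at random gives a mechanism of the desired kind.

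Now run $M^*$ on every line. That is, put $x^\ell=\phi(v_{1,\ell(1)},\dots,v_{m,\ell(m)})$ and define $\pi$ by~\eqref{eq:avg}. For $s=(i,a)$ and $b\in\Z_r$, put
\[
e_s=\|\pi_s-\bar\pi_i(v_s)\|_1,\qquad p_s=q_i(v_s)+e_s,\qquad u_{ib}=U_i(w_{ib}).
\]
This solution is feasible: $u_{ib}\ge0$ by interim IR, and BIC gives
\[
u_{ib}=U_i(\sigma w_{ib})\ge\sigma w_{ib}\cdot\bar\pi_i(v_s)-q_i(v_s)\ge\sigma\rd{w_{ib}}\cdot\pi_s-p_s .
\]
Seat $s$ contributes to the objective
\[
v_s\cdot\pi_s-(1-\eta)p_s\ge U_i(v_s)+\eta\,q_i(v_s)-2e_s .
\]
In expectation, the terms $U_i(v_{ia})$ cancel the terms $u_{ib}$. Hence $\E[W]\ge\eta\,rR^{M^*}-2\sum_s\E[e_s]$.

By Observation~\ref{obs:lines}, the $r$ lines through $s$ are disjoint outside $s$. Given $v_s$, the vector $\pi_s$ is therefore an average of $r$ independent vectors in $[0,1]^n$, each with mean $\bar\pi_i(v_s)$. Each of its coordinates has variance at most $1/(4r)$, so $\E[e_s]\le n/(2\sqrt r)$. Sum over the $mr$ seats and take the supremum over $M^*$.
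\end{proof}

\subsection{Proof of Theorems~\ref{thm:general} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Lemma~\ref{lem:BIC} gives feasibility, BIC and ex-post IR, and Appendix~\ref{app:time} gives the running time. Our parameters satisfy $\delta=\eta^2$ and $2mn\sqrt{L/r}\le\eta^2\le\eta^2T$. Comparing Lemmas~\ref{lem:upper} and~\ref{lem:lower},
\[
\frac\eta{1-\eta}\,R^M\ge\eta\,\OPT-2\eta^2T .
\]
Since $\OPT\le T$, it follows that $R^M\ge(1-\eta)(\OPT-2\eta T)\ge\OPT-3\eta T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume $\epsilon\le1$ and apply Theorem~\ref{thm:general} with $\eta=1/\lceil3k/\epsilon\rceil$, so that the error is at most $\epsilon T/k$. For $k$ items, take $G$ trivial; then $T\le k$ and $L=(\eta^{-2}+1)^k$. For $k$ bidders, take $G=S_n$; then $T\le k\max_iC_i$ and $L=(n+1)^{\eta^{-2}+1}$. In both cases the error and the running time are as claimed.
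\end{proof}

\appendix
\section{Running Time and Input Model}\label{app:time}

By Bertrand's postulate $r\le8m^2n^2L/\eta^4$, and $1/\eta\le L$, so $r$ is polynomial in $m$, $n$ and $L$. The mechanism draws fewer than $2mr$ samples, applies Fact~\ref{fact:round} once, and solves $m+1$ linear programs: one for $W$, and one for $W_{-s}$ at each seat $s$ of $\ell^*$. If $G$ is trivial, these programs have polynomial size as written.

If $G=S_n$, fix $i,a,b$. The $n!$ constraints~\eqref{eq:rent} say that every perfect matching of $[n]$ with $[n]$, under the weights $\rd{w_{ib}}_{j'}\,(\pi_{ia})_j$, has weight at most $u_{ib}+p_{ia}$. By duality for the assignment problem~\cite[Chapter~17]{Schrijver}, this holds if and only if there are $y,z\in\mathbb R^n$ with
\[
y_j+z_{j'}\ge\rd{w_{ib}}_{j'}\,(\pi_{ia})_j\quad\text{for all }j,j',\qquad\qquad\sum_j(y_j+z_j)\le u_{ib}+p_{ia}.
\]
Adding such variables for each triple $i,a,b$ gives an equivalent program of polynomial size.

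If bids and samples are rational, the running time is also polynomial in their bit length. If they are real numbers and arithmetic has unit cost, note that they enter unrounded only in the objective, while the constraint matrix has rational entries of $O(\log r)$ bits. A linear program can be solved with a number of arithmetic operations polynomial in the bit size of its constraint matrix alone~\cite{Tardos,VY}, so the bound holds in this model too.

\end{document}
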